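\documentclass[10pt,notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hl}{(-\Delta)^{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mo}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp rates of asymptotic symmetry for fractional
reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

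\begin{document}
\maketitle

\begin{abstract}
We consider nonnegative global solutions of $\partial_t u+\hl u=f(t,x,u)$,
$s\in(0,1)$, which vanish outside a bounded open set $\Omega$. The set
$\Omega$ is symmetric and convex in $x_1$, and $f$ is Lipschitz in $u$, even
in $x_1$ and nonincreasing in $|x_1|$. Jarohs and Weth proved asymptotic
symmetry under additional hypotheses on $\Omega$ and on the solution. We
remove these hypotheses and find the optimal rate. For large $t$, the
solution is monotone in $|x_1|$ outside a slab of width $O(1/t)$, and its
asymmetry in the supremum norm is $O(1/t)$ times its $L^1$-norm. An explicit
solution in the ball shows that $1/t$ cannot be improved, for any dimension
and any $s$. If $f(t,x,0)\ge0$, the rate is exponential, and
$u(t,-x_1,x')/u(t,x_1,x')$ tends to $1$ uniformly in $\Omega$ and uniformly
over all positive solutions.
\end{abstract}

\section{Introduction}

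This paper is concerned with nonnegative solutions of the problem
\[
(P)\qquad\left\{
\begin{aligned}
\partial_t u+\hl u&=f(t,x,u)&&\quad\text{in }(0,\infty)\times\Omega,\\
u&=0&&\quad\text{on }(0,\infty)\times(\R^N\setminus\Omega).
\end{aligned}\right.
\]
Here $N\ge1$, $s\in(0,1)$, the set $\Omega\subset\R^N$ is open, and $f$ is
defined on $(0,\infty)\times\Omega\times\cB$ for an interval $\cB\subset\R$.
The fractional Laplacian has the symbol $|\xi|^{2s}$ and the bilinear form
\[
\cE(v,w)=\frac12\iint_{\R^N\times\R^N}(v(x)-v(y))(w(x)-w(y))K(x-y)\,dx\,dy,
\qquad K(z)=\frac{c_{N,s}}{|z|^{N+2s}}.
\]
For an open set $U$, let $\cH^s_0(U)$ be the space of functions in
$H^s(\R^N)$ which vanish a.e.\ outside $U$. By a \emph{solution} of $(P)$ we
mean a function $u\in H^1_{loc}((0,\infty),L^2(\Omega))$ with values in $\cB$,
extended by zero outside $\Omega$, such that for a.e.\ $t$ we have
$u(t)\in\cH^s_0(\Omega)$ and
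\[
\int_\Omega\partial_tu\,\varphi\,dx+\cE(u(t),\varphi)
=\int_\Omega f(t,x,u)\varphi\,dx\qquad\text{for all }\varphi\in\cH^s_0(\Omega).
\]
The existence of the last integral is part of the definition. Writing
$x=(x_1,x')$, we make the following assumptions.
\begin{enumerate}
\item[(D)] $\Omega$ is nonempty, open and bounded, and
$(\theta x_1,x')\in\Omega$ whenever $x\in\Omega$ and $|\theta|\le1$.
\item[(F1)] There is $L>0$ with $|f(t,x,a)-f(t,x,b)|\le L|a-b|$ for all
$t>0$, $x\in\Omega$ and $a,b\in\cB$.
\item[(F2)] $f(t,\theta x_1,x',a)\ge f(t,x,a)$ for all $t>0$, $x\in\Omega$,
$a\in\cB$ and $|\theta|\le1$.
\end{enumerate}
One of our statements also uses a sign condition, which follows from (F1) if
$0\in\cB$ and $f(t,x,0)\ge0$.
\begin{enumerate}
\item[(F3)] $f(t,x,a)\ge-La$ for all $t>0$, $x\in\Omega$ and
$a\in\cB\cap[0,\infty)$.
\end{enumerate}

Our starting point is a theorem of Jarohs and Weth
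\cite[Theorem 1.1]{JW14}. They assume in addition that $f$ is continuous,
that $\Omega$ is a Lipschitz domain, and that $u$ is bounded and uniformly
equicontinuous up to the boundary. They also require that either every cap
$\Omega\cap\{x_1>\lambda\}$, $\lambda>0$, has finitely many components, or the
$\omega$-limit set $\omega(u)$ does not contain $0$. Their conclusion is that
each nonzero element of $\omega(u)$ is even in $x_1$ and strictly decreasing
in $|x_1|$. We show that asymptotic symmetry holds without any of these
additional hypotheses, and we determine how fast it sets in.

For $\lambda\in\R$ and a function $z$ on $\R^N$ we put
\begin{gather*}
H_\lambda=\{x_1>\lambda\},\qquad \Omega_\lambda=\Omega\cap H_\lambda,\qquad
Q_\lambda x=(2\lambda-x_1,x'),\\
V_\lambda z=z\circ Q_\lambda-z,\qquad \check z=z\circ Q_0 .
\end{gather*}
We measure the deviation from symmetry and monotonicity in two ways. The
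first is
\[
\cA(z)=\sup_{\mu\ge0}\,\max\bigl\{\|(V_\mu z)^-\|_{L^\infty(H_\mu)},\,
\|(V_\mu\check z)^-\|_{L^\infty(H_\mu)}\bigr\}.
\]
For continuous $z$, this is the supremum of $z(x_1,x')-z(y_1,x')$ over all
$x'$ and $|y_1|\le|x_1|$. We have $\|z-\check z\|_{L^\infty}\le\cA(z)$, and
$\cA(z)=0$ means that $z$ is even in $x_1$ and nonincreasing in $|x_1|$. The
second is the position of the critical hyperplanes of a nonnegative solution
$u$. We let
\[
\lambda_+(t)=\min\{\lambda\ge0\::\:V_\mu u(t)\ge0\text{ in }H_\mu
\text{ for all }\mu\ge\lambda\},
\]
we define $\lambda_-(t)$ in the same way with $\check u$ in place of $u$, and
we set $\bar\lambda=\max\{\lambda_+,\lambda_-\}$. Thus $u(t)$ is
nonincreasing in $|x_1|$ on each side of the slab
$\{|x_1|\le\bar\lambda(t)\}$.

\begin{theorem}\label{main}
Assume (D), (F1) and (F2). There are constants $C,\gamma>0$, depending only
on $N,s,\Omega$ and $L$, such that every nonnegative solution $u$ of $(P)$ has
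the following properties.
\begin{itemize}
\item[(i)] For all $t\ge4$,
\[
\cA(u(t))\le\frac Ct\,\sup_{1\le\tau\le t}\|u(\tau)\|_{L^1}.
\]
\item[(ii)] If $u\not\equiv0$, there is $T=T(u)$ such that for all $t\ge T$
we have $u(t)\not\equiv0$,
\[
\bar\lambda(t)\le\frac Ct\qquad\text{and}\qquad
\cA(u(t))\le\frac Ct\,\|u(t)\|_{L^1}.
\]
Moreover, $V_\mu u(t)>0$ and $V_\mu\check u(t)>0$ in $\Omega_\mu$ for
$t\ge T$ and $\mu>C/t$.
\item[(iii)] If (F3) holds, then for all $t\ge4$ we have
$\bar\lambda(t)\le Ce^{-\gamma t}$,
$\cA(u(t))\le Ce^{-\gamma t}\|u(t)\|_{L^1}$ and
\begin{equation}\label{ratio}
|u(t,-x_1,x')-u(t,x)|\le Ce^{-\gamma t}\,u(t,x)\qquad
\text{for a.e. }x\in\Omega.
\end{equation}
\end{itemize}
\end{theorem}

For limit profiles we obtain the following consequence.

\begin{corollary}\label{omega}
Assume (D), (F1) and (F2). Let $u$ be a nonnegative solution of $(P)$, and let
$u(t_k)\to z$ in $L^1(\Omega)$ for some sequence $t_k\to\infty$. Then $z$ is
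even in $x_1$ and nonincreasing in $|x_1|$.

Suppose moreover that $t\mapsto\|u(t)\|_{L^1}$ is uniformly continuous on
$[1,\infty)$, or that $u$ and $f(\cdot,\cdot,u)$ are bounded from above. Then
either $z\equiv0$, or $V_\mu z$ has a positive lower bound on every compact
subset of $\Omega_\mu$, for every $\mu>0$. In the latter case, $z$ is positive
and strictly decreasing in $|x_1|$ in $\Omega$.
\end{corollary}

Our second theorem shows that the rate $1/t$ is optimal, and that the time
$T$ in Theorem~\ref{main}(ii) cannot be bounded in terms of $N,s,\Omega$
and $L$.

\begin{theorem}\label{sharp}
Let $s\in(0,1)$, and let $\Omega$ be the unit ball of $\R^N$.
\begin{itemize}
\item[(i)] For every $N\ge1$ there are $\Lambda,k,t_*,c>0$ such that $(P)$ with
\[
f(t,u)=\Bigl(\Lambda-\frac1{t+t_*}\Bigr)(u-k)
\]
has a bounded and uniformly continuous solution $u$ with the following
properties. It is positive in $\Omega$, it converges uniformly to a function
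which is positive in $\Omega$, and
\[
\|u(t)-\check u(t)\|_{L^\infty}\ge\frac c{t+t_*},\qquad
\lambda_+(t)\ge\frac c{t+t_*}\qquad\text{for all }t>0.
\]
\item[(ii)] Let $N=1$. For all $L,T>0$ there are $f$ satisfying (F1), (F2)
with $\cB=\R$ and a nonnegative solution $u$ of $(P)$ such that, for all
$t\in(0,T]$, we have $u(t)\not\equiv0$ and $u(t)=0$ on $[-\frac12,\frac12]$.
In particular, $\bar\lambda(T)\ge\frac12$ and
$\cA(u(T))=\|u(T)\|_{L^\infty}$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) Corollary~\ref{omega} contains \cite[Theorem 1.1]{JW14}. Indeed, solutions
in the sense of \cite{JW14} are solutions in our sense, and the equicontinuity
assumed there makes $\|u(t)\|_{L^1}$ uniformly continuous. For a bounded
solution, (F1) is only needed on bounded subsets of $\cB$, because we may
replace $\cB$ by $\cB\cap[0,\sup u]$.\\
(ii) Parts (ii) and (iii) of Theorem~\ref{main} are relative estimates. They
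describe the shape of $u(t)$ also if $u(t)$ tends to zero or grows without
bound, when $\omega(u)$ may carry no information.\\
(iii) Under (F3), no rate faster than exponential holds in general, see
Remark~\ref{linear}.
\end{remark}

For second order equations, asymptotic symmetry goes back to Hess and
Pol\'a\v cik \cite{HP} and to Babin \cite{B}. It was developed further by Babin
and Sell \cite{BS} and by Pol\'a\v cik \cite{P07}, whose scheme is followed in
\cite{JW14}. In the local case it can fail without a positivity assumption on
$\omega(u)$, see \cite{P07}. We refer to \cite{BS} and to the survey \cite{P09}
for what can be said under stronger positivity assumptions. For the fractional
Laplacian, Chen, Wang, Niu and Hu \cite{CWNH} gave a pointwise version of the
asymptotic moving plane method. They treat bounded classical solutions in a
ball, with $f=f(t,u)$ and $f(t,0)\ge0$, and also a problem in $\R^N$. For
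stationary solutions, arbitrary open sets with the property (D) are covered
by \cite{JW16}. The theorems of \cite{JW14,CWNH} give no rate, and we are not
aware of an earlier one for $(P)$.

Our proof is a quantitative form of the moving plane method. The maximum
principle shows that $\lambda_\pm$ are nonincreasing in time. For $s=1$ this
fact is used, for instance, by F\"oldes and Pol\'a\v cik \cite{FP}. We estimate
the speed of the decrease. Because of the long range interaction, the positive
part of $V_\lambda u$ extinguishes a small negative part in finite time. As a
result, the speed of the plane $\{x_1=\lambda\}$ is at least proportional to a
time average of
\[
\int_{H_\lambda}(x_1-\lambda)V_\lambda u\,dx=\int_\Omega(\lambda-x_1)u\,dx,
\]
divided by the mass of $u$. We bound this quotient from below by means of the
part of $u$ which is reflected out of $\Omega$. The bound has the order
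$\lambda^2$ in general and the order $\lambda$ under (F3), which explains the
two rates. No regularity of $\partial\Omega$ is needed, since a translation
identity moves the relevant boundary term to the flat face of a cap.

Some ingredients have predecessors. The kernel $K(x-y)-K(x-Q_0y)$ and the
energy proof of antisymmetric maximum principles are taken from
\cite{JW14,JW16}. An $L^1$-norm with the weight $x_1$ appears in the
antisymmetric Harnack inequality of Dipierro, Thompson and Valdinoci
\cite{DTV}. The principle that distant mass acts as a source underlies
Kulczycki's intrinsic ultracontractivity in arbitrary bounded sets \cite{K},
and the parabolic Harnack estimates of Kassmann and Weidner \cite{KW} and of
Liao and Weidner \cite{LW}. We prove the versions we need directly.

Section~\ref{sec:lin} contains the linear estimates. In
Section~\ref{sec:proof} we move the planes and prove Theorem~\ref{main} and
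Corollary~\ref{omega}. The examples of Theorem~\ref{sharp} are constructed in
the appendix.

\subsection{Notation}

We put $l=\sup\{x_1:x\in\Omega\}$ and $z^\pm=\max\{\pm z,0\}$. The indicator
function of $U$ is $1_U$, and $e_1$ is the first coordinate vector.
Inequalities between functions of $x$ are meant almost everywhere. Since
solutions are continuous in time with values in $L^2$, such inequalities make
sense for every $t$. In Sections~\ref{sec:lin} and \ref{sec:proof}, the letters
$c,C$ denote positive constants which depend only on $N,s,\Omega,L$ and may
change from line to line. Dependence on a further parameter is shown by a
subscript. If $N=1$, the variable $x'$ is to be omitted.

\section{Supersolutions of the associated linear problem}\label{sec:lin}

In this section we write $H=H_0$ and $Q=Q_0$, and we call $v$
\emph{antisymmetric} if $v\circ Q=-v$. We let $B$ be the open ball with center
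$0$ and radius $2\sup_{x\in\Omega}|x|$, and we put
\[
\mo v=\int_{H\cap B}x_1v(x)\,dx .
\]

\begin{definition}
Let $I=[t_0,t_1]$, and let $U$ be open and bounded. We denote by $\cX(I)$ the
space of all $v\in C(I,L^2(\R^N))\cap H^1_{loc}((t_0,t_1),L^2(\R^N))$ such that
$v(t)\in H^s(\R^N)$ for a.e.\ $t$. For $v\in\cX(I)$, we write
$\partial_tv+\hl v\ge G$ in $U$ if, for a.e.\ $t\in I$,
\[
\int_U\partial_tv\,\varphi\,dx+\cE(v(t),\varphi)\ge\int_UG\varphi\,dx
\qquad\text{for all }\varphi\in\cH^s_0(U),\ \varphi\ge0 .
\]
If this holds with $G=-L|v|$, then $v$ is a \emph{supersolution} on
$I\times U$. Following \cite{JW14}, we speak of an \emph{entire antisymmetric
supersolution} if moreover $U\subset H\cap B$, the functions $v(t)$ are
antisymmetric, and $v\ge0$ on $I\times(H\setminus U)$.
\end{definition}

We will often use that
\begin{equation}\label{disj}
\cE(v,w)=-\iint v(x)w(y)K(x-y)\,dx\,dy\qquad
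\text{if }v,w\in H^s(\R^N),\ vw=0.
\end{equation}
The integral converges absolutely, as one sees by passing to $|v|$ and $|w|$.

\subsection{A maximum principle with a nonlocal gain}

The following maximum principle allows for a negative source, whose size is
governed by the positive part of the function.

\begin{proposition}\label{mp}
There is $\kappa=\kappa(N,s,\Omega)>0$ with the following property. Let
$U\subset H\cap B$ be open, and let $\zeta\in\cX(I)$ be antisymmetric with
$\zeta\ge0$ on $I\times(H\setminus U)$ and $\zeta(t_0)\ge0$ in $H$. If
\[
\partial_t\zeta+\hl\zeta\ge-L|\zeta|-\kappa x_1\mo{\zeta^+}\qquad\text{in }U,
\]
then $\zeta\ge0$ on $I\times H$.
\end{proposition}

We derive it from a lemma which does not involve antisymmetry.

\begin{lemma}\label{basic}
Let $U$ be open and bounded, $\zeta\in\cX(I)$ and $\eta=\zeta^-1_U$. Suppose
that $\eta(t_0)=0$, that $\eta(t)\in H^s(\R^N)$ for a.e.\ $t$, and that
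$\partial_t\zeta+\hl\zeta\ge-L|\zeta|-g$ in $U$, where $g$ is bounded and
\begin{equation}\label{gain}
g(t,x)\le\int_{\R^N}K(x-y)(\zeta+\eta)(t,y)\,dy\qquad
\text{a.e. on }\{\eta>0\}.
\end{equation}
Then $\zeta\ge0$ on $I\times U$.
\end{lemma}

If $\zeta\ge0$ outside $U$, then $\eta=\zeta^-$ and $\zeta+\eta=\zeta^+$. With
$g=0$, the lemma is then the usual weak maximum principle.

\begin{proof}
Since $(\zeta+\eta)\eta=0$, we get from \eqref{disj} and \eqref{gain} that
$\cE(\zeta,\eta)\le\cE(\zeta+\eta,\eta)\le-\int g\eta\,dx$. Testing with
$\eta(t)$ therefore gives
$\frac12\frac d{dt}\|\eta\|_{L^2}^2\le L\|\eta\|_{L^2}^2$, and so
$\eta\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mp}]
Since $|x-Qy|^2=|x-y|^2+4x_1y_1$, the kernel $J(x,y)=K(x-y)-K(x-Qy)$ is
positive on $H\times H$. By the mean value theorem, there is $\kappa>0$ with
$J(x,y)\ge\kappa x_1y_1$ for $x,y\in H\cap B$. For $x,y\in H$, antisymmetry
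gives
\[
2\zeta(x)^2K(x-Qy)\le(\zeta(x)-\zeta(y))^2K(x-y)
+(\zeta(x)-\zeta(Qy))^2K(x-Qy).
\]
Hence $\zeta1_H\in H^s(\R^N)$ for a.e.\ $t$, and the same is true of
$\eta=\zeta^-1_U=(\zeta1_H)^-$. For a.e.\ $x$ with $\eta(x)>0$ we have
\[
\int_{\R^N}K(x-y)(\zeta+\eta)(y)\,dy
=\int_H\bigl[K(x-y)\zeta^+(y)-K(x-Qy)\zeta(y)\bigr]dy
\ge\int_HJ(x,y)\zeta^+(y)\,dy .
\]
The last integral is at least $\kappa x_1\mo{\zeta^+}$, so Lemma~\ref{basic}
applies.
\end{proof}

\subsection{Extinction of the negative part}

\begin{proposition}\label{neg}
Let $v$ be an entire antisymmetric supersolution on $[t_0,t_1]\times U$.
\begin{itemize}
\item[(i)] For $t\in(t_0,t_1]$ and $x\in H$,
\[
v^-(t,x)\le Ce^{L(t-t_0)}(t-t_0)^{-\frac{N+2}{2s}}\,\mo{v^-(t_0)}\,x_1 .
\]
\item[(ii)] There is $C_*=C_*(N,s,\Omega,L)$ such that the following holds. If
$t_1-t_0\le1$ and, for some $\theta_0\ge0$,
\[
v^-(t_0)\le\theta_0x_1\ \text{ in }H\qquad\text{and}\qquad
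\int_{t_0}^{t_1}\mo{v^+(t)}\,dt\ge C_*\theta_0,
\]
then $v(t_1)\ge0$ in $H$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $t_0=0$.

(i) Let $p_t$ be the heat kernel of $\hl$ in $\R^N$. It is radial and radially
decreasing, and Fourier inversion gives $|\partial_1^2p_t|\le Ct^{-(N+2)/2s}$.
Hence $|\partial_1p_t(z)|\le Ct^{-(N+2)/2s}|z_1|$. Integrating in $z_1$ from
$|x_1-y_1|$ to $x_1+y_1$, we obtain
\begin{equation}\label{heat}
0\le p_t(x-y)-p_t(x-Qy)\le Ct^{-\frac{N+2}{2s}}x_1y_1\qquad\text{for }x,y\in H.
\end{equation}
Let $q_0$ be the antisymmetric function which equals $v^-(0)$ in $H$, and put
$q(t)=e^{Lt}p_t*q_0$. Then $q$ is antisymmetric, nonnegative in $H$, and solves
$\partial_tq+\hl q=Lq$. Since $-L|v|+Lq\ge-L|v+q|$ in $H$,
Proposition~\ref{mp} applies to $v+q$. Thus $v^-\le q$ in $H$, and
\eqref{heat} gives the claim.

(ii) Fix an antisymmetric $\psi\in C_c^\infty(\R^N)$ with $\psi\ge0$ in $H$ and
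$\psi=x_1$ in $B$. The function $\hl\psi$ is antisymmetric and Lipschitz, so
$|\hl\psi|\le C_0x_1$ in $H$ for some $C_0$. Put $C_*=e^{L+C_0}/\kappa$, and let
$\theta$ solve
\[
\theta'=(L+C_0)\theta-\kappa\mo{v^+},\qquad\theta(0)=\theta_0 .
\]
By assumption $\theta(t_1)\le0$, so $\theta$ has a first zero
$t_*\in[0,t_1]$. On $[0,t_*]$, the function $\zeta=v+\theta\psi$ satisfies
$\zeta\ge v$ in $H$ and
\[
\partial_t\zeta+\hl\zeta\ge-L|\zeta|+\bigl(\theta'-(L+C_0)\theta\bigr)x_1
\ge-L|\zeta|-\kappa x_1\mo{\zeta^+}\qquad\text{in }U.
\]
Proposition~\ref{mp} gives $v(t_*)=\zeta(t_*)\ge0$ in $H$. Applying it once
more, to $v$ on $[t_*,t_1]$, we get $v(t_1)\ge0$ in $H$.
\end{proof}

\subsection{An interior lower bound}

\begin{proposition}\label{harn}
Let $U\subset H\cap B$ be open, and let $D\subset U$ be compact. There is
$c_{D,U}>0$ such that every entire antisymmetric supersolution $v$ on
$[t_0,t_1]\times U$ with $v\ge0$ in $H$ and $t_1-t_0\le3$ satisfies
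\[
v(t_1)\ge c_{D,U}\int_{t_0}^{t_1}\mo{v(t)}\,dt\qquad\text{on }D.
\]
\end{proposition}

\begin{proof}
Choose a nonzero antisymmetric $\psi\in C_c^\infty(U\cup Q(U))$ with
$0\le\psi\le x_1$ in $H$ and $\psi=x_1$ on $D$. At every zero $x\in H$ of
$\psi$ we have $\hl\psi(x)=-\int_HJ(x,y)\psi(y)\,dy<0$. Hence the set
$\{x\in H:\hl\psi(x)\ge0\}$ is compact, and $\psi$ is positive on it. It
follows that $\hl\psi\le C_0\psi$ in $H$ for some $C_0>0$. Let
\[
\theta'+\bigl(L+C_0+\kappa\mo\psi\bigr)\theta=\kappa\mo v,\qquad\theta(t_0)=0 .
\]
Then $\theta\ge0$, and $\zeta=v-\theta\psi$ satisfies
\[
\partial_t\zeta+\hl\zeta\ge-L|\zeta|-\bigl(\theta'+(L+C_0)\theta\bigr)\psi
=-L|\zeta|-\kappa\mo\zeta\psi\ge-L|\zeta|-\kappa x_1\mo{\zeta^+}
\]
in $U$. By Proposition~\ref{mp}, $v(t_1)\ge\theta(t_1)\psi$ in $H$. Solving the
equation for $\theta$ gives the claim.
\end{proof}

\subsection{The boundary flux of the first eigenfunction of a cap}

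From now on we fix
\[
a=\tfrac9{10}\,l\qquad\text{and}\qquad A=\Omega_a .
\]
Let $\Lambda_A$ be the minimum of $\cE(v,v)/\|v\|_{L^2}^2$ on
$\cH^s_0(A)\setminus\{0\}$, and let $\phi\ge0$ be a minimizer. The weak maximum
principle gives $e^{-\Lambda_At}\phi\le p_t*\phi$. So $\phi$ is bounded, and we
normalize it by $\|\phi\|_{L^\infty}=1$. We put $\phi_h=\phi(\cdot-he_1)$ and
\[
\nu(\zeta)=\Lambda_A\int\phi\,\zeta\,dx-\cE(\phi,\zeta)\quad
\text{for }\zeta\in H^s(\R^N),\qquad
\rho(y)=\int_AK(x-y)\phi(x)\,dx\quad\text{for }y\notin A .
\]
The linear functional $\nu$ vanishes on $\cH^s_0(A)$.

\begin{proposition}\label{flux}
\begin{itemize}
\item[(i)] If $\zeta\in H^s(\R^N)$ is nonnegative, then
$\nu(\zeta)\ge\int_{\R^N\setminus A}\rho\,\zeta\,dy$. Equality holds if
$\zeta=0$ in $A$.
\item[(ii)] There is $h_0=h_0(\Omega)>0$ such that $\nu(\phi_h)\ge ch$ for
$0<h\le h_0$.
\end{itemize}
\end{proposition}

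We need a well-known Hopf type bound, whose short proof we include. Recall from
\cite{G} that $b(x)=\bigl((r^2-|x-x_0|^2)^+\bigr)^s$ belongs to
$\cH^s_0(B_r(x_0))$ and solves $\hl b=\gamma_{N,s}$ in $B_r(x_0)$, where
$\gamma_{N,s}$ is a positive constant.

\begin{lemma}\label{hopf}
For every ball $B_r(x_0)\subset A$ we have $\phi\ge c\,(r^2-|x-x_0|^2)^s$ in
$B_r(x_0)$. In particular, $\phi>0$ in $A$.
\end{lemma}

\begin{proof}
For $\zeta=\phi-\eps b$ we have $\zeta^-\in\cH^s_0(B_r(x_0))$. By \eqref{disj},
\[
-\eps\gamma_{N,s}\|\zeta^-\|_{L^1}\le\cE(\zeta,\zeta^-)\le\cE(\zeta^+,\zeta^-)
\le-c\,\bigl(\|\phi\|_{L^1}-C\eps\bigr)\|\zeta^-\|_{L^1}.
\]
Hence $\zeta^-=0$ for a small $\eps>0$ which does not depend on the ball.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flux}]
(i) The case of equality is \eqref{disj}. In general, put
$\zeta_j=(\zeta-j\phi)^+$ for $j\ge1$. Then $\zeta-\zeta_j\in\cH^s_0(A)$, so
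$\nu(\zeta)=\nu(\zeta_j)\ge-\cE(\phi,\zeta_j)$. With the abbreviation
$[z]=z(x)-z(y)$ we have $[\zeta-j\phi][\zeta_j]\ge[\zeta_j]^2$, and therefore
\[
j[\phi][\zeta_j]\le[\zeta][\zeta_j]-[\zeta_j]^2\le\tfrac14[\zeta]^2 .
\]
Thus the integrands of $-\cE(\phi,\zeta_j)$ have a common integrable lower
bound. Since $\zeta_j\to\zeta1_{\R^N\setminus A}$ a.e., Fatou's lemma gives the
claim.

(ii) Both $\cE$ and the scalar product of $L^2$ are symmetric and invariant
under translations. Hence
\begin{equation}\label{transl}
\nu(\phi_h)=\nu(\phi_{-h})\ge\int_{\{y_1<a\}}\rho(y)\phi(y+he_1)\,dy .
\end{equation}
The last integral can be estimated at the flat face of $A$. By (D), the set $A$
contains a cylinder $\{a<x_1<a+2h_0,\ |x'-x_0'|<3h_0\}$. We apply
Lemma~\ref{hopf} to the balls of radius $h_0$ in this cylinder and obtain
\[
\phi(x)\ge c(x_1-a)^s\qquad\text{for }a<x_1<a+h_0,\ |x'-x_0'|<2h_0 .
\]
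Let $0<h\le h_0$, $a-\frac h2<y_1<a$ and $|y'-x_0'|<h_0$. Then
$\phi(y+he_1)\ge ch^s$. Integration over
$\{a+\frac h2<x_1<a+h,\ |x'-y'|<h\}$ shows that
$\rho(y)\ge ch^Nh^{-N-2s}h^s=ch^{-s}$. These points $y$ fill a set of measure
$ch$, so \eqref{transl} gives $\nu(\phi_h)\ge ch$.
\end{proof}

\section{Proof of the symmetry estimates}\label{sec:proof}

We now assume (D), (F1) and (F2), and we let $u$ be a nonnegative solution of
$(P)$. Then $\check u$ is a solution as well. So each statement below has a
counterpart in which $u,\lambda_+$ and $\check u,\lambda_-$ are exchanged.

Let $0\le\lambda<l$. For $x\in\Omega_\lambda$ we have $|2\lambda-x_1|\le x_1$,
hence $Q_\lambda x\in\Omega$ and $f(t,Q_\lambda x,\cdot)\ge f(t,x,\cdot)$. We
test $(P)$ with $\varphi\circ Q_\lambda-\varphi$, where
$\varphi\in\cH^s_0(\Omega_\lambda)$ is nonnegative, and find that $V_\lambda u$
is a supersolution in $\Omega_\lambda$. It is nonnegative in
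$H_\lambda\setminus\Omega_\lambda$, and it vanishes outside $B+\lambda e_1$.
After a translation by $-\lambda e_1$, it is therefore an entire antisymmetric
supersolution. Proposition~\ref{mp} shows that
\[
\lambda_\pm:(0,\infty)\to[0,l]\quad\text{are nonincreasing.}
\]
We also note that, for every $h>0$,
\begin{equation}\label{mono}
u(t,x)\ge u(t,x+he_1)\qquad\text{for a.e. $x$ with }x_1+\tfrac h2>\lambda_+(t).
\end{equation}
This holds for a.e.\ $h$ by Fubini's theorem, and then for all $h$ by the
continuity of translations in $L^2$. We put
\begin{gather*}
M(t)=\|u(t)\|_{L^1},\qquad m_\tau(t_0)=\frac1\tau\int_{t_0}^{t_0+\tau}M(t)\,dt,
\qquad m(t_0)=m_1(t_0),\\
P_\lambda(t)=\int_{H_\lambda}(x_1-\lambda)V_\lambda u(t,x)\,dx
=\int_\Omega(\lambda-x_1)u(t,x)\,dx .
\end{gather*}
The two expressions for $P_\lambda$ show that
\begin{equation}\label{Pmu}
P_\mu(t)=P_\lambda(t)+(\mu-\lambda)M(t)\ge(\mu-\lambda)M(t)\qquad
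\text{if }\mu\ge\lambda\ge\lambda_+(t).
\end{equation}
In the following lemmas, $t_0>0$ and $\tau\in(0,1]$ are arbitrary. We first
estimate the negative part which appears when the plane is pushed beyond its
critical position.

\begin{lemma}\label{over}
Let $\lambda_+(t_0)\le\lambda\le l$ and $0\le\mu\le\lambda$. Then
\begin{equation}\label{over1}
\int_{H_\mu}(x_1-\mu)(V_\mu u)^-(t,x)\,dx\le2(\lambda-\mu)M(t)\qquad
\text{for }t\ge t_0,
\end{equation}
and
\begin{equation}\label{over2}
(V_\mu u)^-(t,x)\le C_\tau(\lambda-\mu)\,m_\tau(t_0)\,(x_1-\mu)\qquad
\text{for }t\in[t_0+2\tau,t_0+3\tau],\ x\in H_\mu .
\end{equation}
In particular,
\begin{equation}\label{over3}
\cA(u(t))\le C\,\bar\lambda(t_0)\,m(t_0)\qquad\text{for }t\in[t_0+2,t_0+3].
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\lambda-\mu$ and $x\in H_\mu$. Then $x+2\delta e_1\in H_\lambda$ and
$Q_\lambda(x+2\delta e_1)=Q_\mu x$, so that
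$u(t,Q_\mu x)\ge u(t,x+2\delta e_1)$. Together with \eqref{mono}, this gives
\[
(V_\mu u)^-(t,x)\le u(t,x)-u(t,x+2\delta e_1).
\]
Hence the left-hand side of \eqref{over1} is at most
\[
\int\bigl[(x_1-\mu)^+-(x_1-\mu-2\delta)^+\bigr]u(t,x)\,dx\le2\delta M(t).
\]
To get \eqref{over2}, we choose $t'\in[t_0,t_0+\tau]$ with $M(t')=m_\tau(t_0)$
and apply Proposition~\ref{neg}(i) with the initial time $t'$. Finally,
\eqref{over3} follows from \eqref{over2} for $u$ and $\check u$.
\end{proof}

The next lemma turns a lower bound for $P_\lambda$ into a displacement of the
plane.

\begin{lemma}\label{step}
There is $c_\tau>0$ such that the following holds. If $\lambda\in(0,l]$,
$\lambda\ge\lambda_+(t_0)$, $\sigma>0$ and
\[
\int_{t_0+2\tau}^{t_0+3\tau}P_\lambda(t)\,dt\ge\sigma\,m_\tau(t_0),
\]
then $\lambda_+(t_0+3\tau)\le\lambda-\min\{\lambda/2,\,c_\tau\sigma\}$.
\end{lemma}

\begin{proof}
Let $I=[t_0+2\tau,t_0+3\tau]$, $0\le\delta\le\lambda/2$ and
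$\mu=\lambda-\delta$. By \eqref{over2} for the plane $\{x_1=0\}$, we have
$P_0\ge-C_\tau\lambda\,m_\tau(t_0)$ on $I$. Since $P_\mu$ is affine in $\mu$ and
$P_\lambda\ge0$, it follows that
\[
P_\mu=\Bigl(1-\frac\delta\lambda\Bigr)P_\lambda+\frac\delta\lambda P_0
\ge\frac12P_\lambda-C_\tau\delta\,m_\tau(t_0)\qquad\text{on }I .
\]
Consequently,
\[
\int_I\int_{H_\mu}(x_1-\mu)(V_\mu u)^+\,dx\,dt
\ge\Bigl(\frac\sigma2-C_\tau\delta\Bigr)m_\tau(t_0).
\]
By \eqref{over2}, the first hypothesis of Proposition~\ref{neg}(ii) holds for
$V_\mu u$ on $I$ with $\theta_0=C_\tau\delta\,m_\tau(t_0)$. The second one
holds if $\delta\le c_\tau\sigma$ with $c_\tau$ small. So
$V_\mu u(t_0+3\tau)\ge0$ in $H_\mu$ for all
$\delta\le\min\{\lambda/2,c_\tau\sigma\}$.
\end{proof}

\begin{lemma}\label{two}
Let $\beta>0$, and suppose that
$\int_{t_0+2\tau}^{t_0+3\tau}M\,dt\ge\beta\,m_\tau(t_0)$. Put
$d=\min\{l/4,\,c_\tau l\beta/2\}$. If both $\lambda_\pm(t_0)\ge l/2$, then one of
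the functions $\lambda_\pm$ decreases by at least $d$ on $[t_0,t_0+3\tau]$. In
any case, $\min\lambda_\pm(t_0+3\tau)\le l-d$.
\end{lemma}

\begin{proof}
Let $\check P_\lambda$ be defined as $P_\lambda$, with $\check u$ in place of
$u$. If both $\lambda_\pm(t_0)\ge l/2$, then
\[
P_{\lambda_+(t_0)}+\check P_{\lambda_-(t_0)}
=(\lambda_+(t_0)+\lambda_-(t_0))M\ge lM .
\]
So Lemma~\ref{step} applies to $u$ or to $\check u$, with $\sigma=l\beta/2$.
The last assertion follows, since it is trivial if
$\min\lambda_\pm(t_0)<l/2$.
\end{proof}

As soon as one of the planes has entered $\Omega$, the mass cannot drop
abruptly, even if $f(t,x,0)$ is negative.

\begin{lemma}\label{mass}
If $\min\lambda_\pm(t_0)\le\lambda_*<l$, then
\[
M(t)\ge c_{\lambda_*}\int_{t_0}^tM(t')\,dt'\qquad\text{for }t\in[t_0,t_0+3].
\]
If (F3) holds, the same is true with a constant $c$ and without any condition
on $\lambda_\pm$.
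\end{lemma}

\begin{proof}
We may assume that $\lambda_+(t_0)\le\lambda_*$. Let $\mu=(\lambda_*+l)/2$, and
fix a closed ball $D\subset\Omega_\mu$. Proposition~\ref{harn} and \eqref{Pmu}
give
\[
u(t)\circ Q_\mu\ge V_\mu u(t)\ge c_{\lambda_*}\int_{t_0}^tM(t')\,dt'
\qquad\text{on }D,
\]
and we integrate over $D$.

Now assume (F3), and fix a nonzero $\psi\in C_c^\infty(\Omega)$ with
$0\le\psi\le1$. Since $\hl\psi<0$ wherever $\psi=0$, compactness gives
$\hl\psi\le C\psi-c$ on $\overline\Omega$. Hence $y(t)=\int u(t)\psi\,dx$
satisfies $y'\ge-(L+C)y+cM$. As $0\le y\le M$, the claim follows.
\end{proof}

To move a prescribed plane, we need a lower bound for $u$ near the opposite end
of $\Omega$. Let $\Theta\in\cH^s_0(\Omega)$ be the weak solution of
$\hl\Theta=1$ in $\Omega$. Weak comparison with $\phi$, and with the function
$b$ belonging to the ball $B$, shows that
\begin{equation}\label{tors}
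\phi/\Lambda_A\le\Theta\le C .
\end{equation}

\begin{lemma}\label{low}
Let $t\in[t_0+2,t_0+3]$.
\begin{itemize}
\item[(i)] If $\lambda_+(t_0)\le l/2$ and $0<h\le l/10$, then
$u(t,x-he_1)\ge c\,h\,m(t_0)\phi(x)$ for $x\in\R^N$.
\item[(ii)] If (F3) holds, then $u(t)\ge c\,m(t_0)\Theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=m(t_0)$ and $I=[t_0+1,t_0+3]$. In both cases, $M\ge cm$ on $I$ by
Lemma~\ref{mass}.

(i) Let $r=l/10$, so that $a=9r$, and let $w(t,x)=u(t,x-he_1)-u(t,x)$. For
$x\in A$ we have $0<x_1-h<x_1$. Hence $w$ is a supersolution on $I\times A$, by
(D), (F1) and (F2). Moreover, $w\ge0$ in $H_{6r}$ by \eqref{mono}, and $w=0$ in
$H_{11r}$. For $\eps>0$ put
\[
\zeta=w-\eps hm\,(t-t_0-1)\phi,\qquad\eta=\zeta^-1_A .
\]
Then $\eta(t_0+1)=0$ and
$\partial_t\zeta+\hl\zeta\ge-L|\zeta|-C\eps hm$ in $A$. Since $\zeta\ge0$ in
$H_{6r}\setminus A$, the function $\eta$ is the product of $\zeta^-$ with a
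Lipschitz cutoff in $x_1$. So it belongs to $H^s(\R^N)$ for a.e.\ $t$.

To verify \eqref{gain}, we replace $K$ by a smaller kernel which is increasing
in $y_1$. For $x\in A$ and $y_1\le11r$, let
\[
\tilde K(x,y)=K\bigl(x_1-\chi(y_1),\,x'-y'\bigr),\qquad
\chi(y_1)=\min\Bigl\{y_1,\ 6r+\frac{y_1-6r}5\Bigr\}.
\]
Since $\chi(y_1)\le\min\{y_1,7r\}$ and $y_1-x_1\le2r$, we have
$x_1-\chi(y_1)\ge\max\{2r,|x_1-y_1|\}$. Therefore $\tilde K\le C$ and
$\tilde K(x,y)\le K(x-y)$, with equality in the latter for $y_1\le6r$. Also,
$\partial_{y_1}\tilde K(x,y)\ge c$ for $y\in\Omega+[0,r]e_1$. The function
$\zeta+\eta$ is nonnegative in $H_{6r}$ and vanishes in $H_{11r}$. Hence
\begin{align*}
\int K(x-y)(\zeta+\eta)(t,y)\,dy
&\ge\int_{\{y_1\le11r\}}\tilde K(x,y)\zeta(t,y)\,dy\\
&\ge\int_\Omega\bigl[\tilde K(x,y+he_1)-\tilde K(x,y)\bigr]u(t,y)\,dy-C\eps hm
\ge(c-C\eps)hm .
\end{align*}
For small $\eps=\eps(N,s,\Omega,L)$, Lemma~\ref{basic} gives $\zeta\ge0$ on
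$I\times A$. Since $u\ge0$, this proves (i).

(ii) The function $\zeta=u-\eps m\,(t-t_0-1)\Theta$ vanishes outside $\Omega$.
By (F3), it satisfies $\partial_t\zeta+\hl\zeta\ge-L|\zeta|-C\eps m$ on
$I\times\Omega$. For $x\in\Omega$ we have
$\int K(x-y)\zeta^+(t,y)\,dy\ge c\int\zeta(t,y)\,dy\ge(c-C\eps)m$. So
Lemma~\ref{basic} applies again for small $\eps$.
\end{proof}

The following lemma is the key step. It converts such a bound for $\check u$
into a lower bound for $P_\lambda$.

\begin{lemma}\label{key}
Let $\lambda\in(0,l]$, $\lambda\ge\lambda_+(t_0)$ and $I=[t_0+2,t_0+3]$. Suppose
that, for some $h\in[0,\lambda]$ and $\alpha\ge0$,
\[
\check u(t,x-he_1)\ge\alpha\,\phi(x)\qquad\text{for }t\in I,\ x\in\R^N .
\]
Then $\int_IP_\lambda(t)\,dt\ge c\,\alpha\lambda$.
\end{lemma}

\begin{proof}
Put $v=V_\lambda u$ and $d=2\lambda-h\in[\lambda,2\lambda]$, and let $t\in I$.
Then $u(t,Q_\lambda x)=\check u(t,x-2\lambda e_1)\ge\alpha\phi_d(x)$. We have
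$v\ge0$ in $H_\lambda$, and at each point outside $A$ either $u$ or $\phi_d$
vanishes. Therefore
\begin{equation}\label{ext}
v(t)\ge\alpha\phi_d\qquad\text{in }H_\lambda\setminus A .
\end{equation}
Let $\lambda_1=\frac12\min\{h_0,l\}$, with $h_0$ from Proposition~\ref{flux}. If
$\lambda\ge\lambda_1$, then \eqref{ext} and Lemma~\ref{hopf} give
\[
P_\lambda(t)\ge\alpha\int_{H_l}(x_1-l)\phi_d\,dx
\ge\alpha\int(x_1+\lambda_1-l)^+\phi\,dx\ge c\alpha,
\]
which proves the claim in this case.

Now let $\lambda<\lambda_1$, and let $t$ be such that $v(t)\in H^s(\R^N)$. Put
$\zeta=v(t)-\alpha\phi_d$. By \eqref{ext},
\[
\zeta=\zeta^+-\zeta^-1_A-\zeta^-1_{\{x_1<\lambda\}} .
\]
All three terms lie in $H^s(\R^N)$, since $A$ has distance at least $2l/5$ from
$\{x_1<\lambda\}$. The functional $\nu$ vanishes on the second term, and we
apply Proposition~\ref{flux}(i) to the other two. As $\zeta=v$ in $\{x_1<a\}$,
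we get
\[
\nu(\zeta)\ge\int_{\{x_1<a\}}\rho\,v\,dx
=\int_{\{\lambda<x_1<a\}}(\rho-\rho\circ Q_\lambda)\,v\,dx
-\int_{H_a}(\rho\circ Q_\lambda)\,v\,dx\ge-CP_\lambda(t).
\]
Here we used that $\rho$ is increasing in $x_1$ on $\{x_1<a\}$ and bounded on
$\{x_1<l/2\}$, and that $\int_{H_a}v\,dx\le CP_\lambda$. By
Proposition~\ref{flux}(ii), it follows that
$\nu(v(t))\ge c\alpha\lambda-CP_\lambda(t)$.

The function $y(t)=\int v(t)\phi\,dx$ satisfies $0\le y\le CP_\lambda$. Testing
the inequality for $v$ with $\phi$, we obtain
\[
y'\ge-Ly-\cE(v,\phi)=-(L+\Lambda_A)y+\nu(v)\ge c\alpha\lambda-CP_\lambda
\qquad\text{a.e. in }I .
\]
We multiply by $t_0+3-t$ and integrate over $I$. Since
$\int_I(t_0+3-t)y'\,dt\le\int_Iy\,dt\le C\int_IP_\lambda\,dt$, the claim follows.
\end{proof}

\begin{proposition}\label{rate}
\begin{itemize}
\item[(i)] For every $\lambda_*\in[0,l)$ there is
$T_*=T_*(N,s,\Omega,L,\lambda_*)$ such that
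$\min\lambda_\pm(t_1)\le\lambda_*$ implies
\[
\bar\lambda(t)\le\frac C{t-t_1-T_*}\qquad\text{for }t>t_1+T_* .
\]
The constant $C$ does not depend on $\lambda_*$.
\item[(ii)] If (F3) holds, then $\bar\lambda(t)\le Ce^{-\gamma t}$ for all
$t>0$, where $\gamma=\gamma(N,s,\Omega,L)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{mass}, the hypothesis of Lemma~\ref{two} holds for all
$t_0\ge t_1$, with $\tau=1$ and $\beta=c_{\lambda_*}$. As long as both
$\lambda_\pm$ exceed $l/2$, their sum therefore decreases by a fixed amount on
each time interval of length $3$. After a time which is bounded in terms of
$N,s,\Omega,L,\lambda_*$, we thus have $\lambda_-\le l/2$, say.

Let $t_0$ be any time with $\lambda_-(t_0)\le l/2$, and suppose that
$\lambda:=\lambda_+(t_0)>0$. By Lemma~\ref{low}(i) for $\check u$, we may apply
Lemma~\ref{key} with $h=\lambda/10$ and $\alpha=c\lambda\,m(t_0)$. Then
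Lemma~\ref{step} applies with $\tau=1$ and $\sigma=c\lambda^2$. After
decreasing $c$, we obtain
\begin{equation}\label{rec}
\lambda_+(t_0+3)\le\lambda_+(t_0)-c\,\lambda_+(t_0)^2 .
\end{equation}
So $1/\lambda_+$ increases by at least $c$ in each step, and
$\lambda_+(t_0+3j)\le1/(cj)$ for $j\ge1$. In particular, $\lambda_+\le l/2$
after a bounded number of steps. From then on, \eqref{rec} holds for
$\lambda_-$ as well, and the claim follows.

(ii) By Lemma~\ref{low}(ii) and \eqref{tors}, Lemma~\ref{key} applies for every
$t_0>0$ with $h=0$ and $\alpha=c\,m(t_0)$. Lemma~\ref{step} now gives
$\lambda_\pm(t_0+3)\le(1-c)\lambda_\pm(t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $S=\sup_{[1,t]}M$. By \eqref{over3} we have $\cA(u(t))\le CS$ for
$t\ge4$. So we may assume that $t$ exceeds a large constant depending only on
$N,s,\Omega,L$. Put $n=\lfloor t/4\rfloor$ and $\beta=e^{-4(L+1)}$.

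Suppose first that $m(2j+3)\ge\beta\,m(2j+1)$ for some $j\in\{0,\dots,n-1\}$. By
Lemma~\ref{two}, Proposition~\ref{rate}(i) applies with $t_1=2j+4\le t/2+2$ and
with some $\lambda_*<l$ which depends only on $N,s,\Omega,L$. Hence
$\bar\lambda(t-3)\le C/t$, and \eqref{over3} gives the claim.

Otherwise $m(2n+1)\le\beta^nS$. Then $M(t')\le Ce^{-(L+1)t}S$ for some
$t'\in[2n+1,2n+2]$, and $t'\le t-1$. We use \eqref{over1} at the time $t'$ with
$\lambda=l$, and then Proposition~\ref{neg}(i), both for $u$ and for
$\check u$. This gives $\cA(u(t))\le Ce^{Lt}M(t')\le Ce^{-t}S$.

(ii) Since $M$ is continuous and not identically zero, it is positive on some
interval $[t_0,t_1]$ with $t_1=t_0+3\tau$, $\tau\in(0,1]$. Lemma~\ref{two} gives
$\min\lambda_\pm(t_1)<l$. Repeated use of Lemma~\ref{mass} shows that $M>0$ on
$[t_1,\infty)$. By Proposition~\ref{rate}(i), there is $T\ge t_1+3$ such that
\[
\bar\lambda(t-3)\le C/t\le l/2\qquad\text{for }t\ge T .
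\]
For these $t$, Lemma~\ref{mass} with $\lambda_*=l/2$ gives $m(t-3)\le CM(t)$, so
that \eqref{over3} yields the bound for $\cA(u(t))$. If $\mu>C/t$, then
$P_\mu>0$ on $[t-3,t]$ by \eqref{Pmu}. Proposition~\ref{harn} then shows that
$V_\mu u(t)>0$ in $\Omega_\mu$. The same argument applies to $\check u$.

(iii) The first two estimates follow from Proposition~\ref{rate}(ii),
\eqref{over3} and Lemma~\ref{mass}. To prove \eqref{ratio}, fix $t\ge4$ and put
$v=\check u-u$. By \eqref{over3},
\[
S:=\sup_{t-1\le t'\le t}\|v(t')\|_{L^\infty}\le Ce^{-\gamma t}m(t-3).
\]
Since $f$ is even in $x_1$, we have $|\partial_tv+\hl v|\le LS$ in
$[t-1,t]\times\Omega$. Hence the weak maximum principle applies on this set to
the two functions
\[
(t',x)\mapsto(1+L)S\,\Theta(x)\pm(t'-t+1)v(t',x).
\]
It gives $|v(t)|\le(1+L)S\,\Theta$. By Lemma~\ref{low}(ii), the right-hand side
is at most $Ce^{-\gamma t}u(t)$.
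\end{proof}

\begin{proof}[Proof of Corollary~\ref{omega}]
We may assume that $z\not\equiv0$. The sequence $M(t_k)$ is bounded, so
Theorem~\ref{main}(ii) gives $\cA(u(t_k))\to0$. Hence $\cA(z)=0$.

Under either of the additional hypotheses we have
$\liminf_km(t_k-1)>0$. This is clear if $M$ is uniformly continuous. If $u$ and
$f(\cdot,\cdot,u)$ are bounded from above by $S>0$, then
$\|u\|_{L^2}^2\le SM$ and $\frac d{dt}\|u\|_{L^2}^2\le2SM$. In this case it
follows from $\|u(t_k)\|_{L^2}^2\le3S\,m(t_k-1)$.

Let $\mu\in(0,l)$, and let $D\subset\Omega_\mu$ be compact. For large $k$ we
have $\lambda_+(t_k-1)\le\mu/2$. Then \eqref{Pmu} and Proposition~\ref{harn}
give $V_\mu u(t_k)\ge c_{D,\mu}\,m(t_k-1)$ on $D$. Letting $k\to\infty$
completes the proof.
\end{proof}

\section{Appendix}

Here we prove Theorem~\ref{sharp}. Let $B_1$ be the unit ball of $\R^N$, and let
$d(x)=(1-|x|)^+$. We use the following known facts.
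\begin{itemize}
\item[(a)] Let $\Phi(|\cdot|)$ be the positive first Dirichlet eigenfunction of
$\hl$ in the unit ball of $\R^{N+2}$, and let $\Lambda$ be its eigenvalue. Then
the functions $\varphi_j(x)=x_j\Phi(|x|)$, $j=1,\dots,N$, are Dirichlet
eigenfunctions in $B_1$ with the eigenvalue $\Lambda$
\cite[Proposition 1]{DKK}. If $N=1$, then $\Lambda$ is the second eigenvalue,
and it has no even eigenfunction \cite[Theorem 2]{DKK}.
\item[(b)] A bounded weak solution of $\hl v=g(x,v)$ in a unit ball, with zero
exterior values and $g$ locally Lipschitz up to the boundary, is of class $C^s$
in the whole space. For $\theta\in[s,1+2s)$, its $C^\theta$-seminorm on
$\{d\ge r\}$ is $O(r^{s-\theta})$, see \cite{RS}.
\end{itemize}
By (b) and the proof of Lemma~\ref{hopf}, $\Phi(|x|)$ is comparable to $d^s$.
The same holds for the positive first eigenfunction $\varphi_0$ in $B_1$, whose
eigenvalue we denote by $\Lambda_0<\Lambda$. As $C_c^\infty$ is dense in
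$\cH^s_0$ for a ball, it suffices to check equations in the sense of
distributions.

Put $\cL=\hl-\Lambda$ and
\[
Z(x)=\int_{|x|}^\infty r\,\Phi(r)\,dr,\qquad
W_\theta(x)=\frac{(|x|^2+\theta x_1)\Phi(|x|)}{2s\Lambda}\quad
\text{for }\theta\in\R .
\]
These functions are continuous and belong to $\cH^s_0(B_1)$, and $Z$ is
comparable to $d^{1+s}$. We claim that, for some $k>0$,
\begin{equation}\label{ZW}
\cL Z=-\Lambda k\qquad\text{and}\qquad\cL W_\theta=k-Z\qquad\text{in }B_1 .
\end{equation}
Indeed, $\partial_jZ=-\varphi_j$, so $\cL Z$ is constant in $B_1$. Testing with
$\varphi_0$ shows that the constant is negative. The second equation follows
from the first, from $\cL\varphi_1=0$, from $x\cdot\nabla Z=-|x|^2\Phi(|x|)$, and
from the scaling identity
$\hl(x\cdot\nabla Z)=x\cdot\nabla\hl Z+2s\hl Z$.

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Let $\eps(t)=1/(t+t_*)$ and $u=Z+\eps(t)W_{1/2}$. Since $W_{1/2}\ge0$ for
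$|x|\ge\frac12$, the function $u$ is positive in $B_1$ if $t_*$ is large. By
\eqref{ZW} and $\eps'=-\eps^2$,
\[
\partial_tu+\hl u=-\eps^2W_{1/2}+\Lambda(Z-k)
+\eps\bigl(\Lambda W_{1/2}+k-Z\bigr)=(\Lambda-\eps)(u-k)\qquad\text{in }B_1 .
\]
Clearly $u$ is bounded and uniformly continuous, $u(t)\to Z$ uniformly, and
$u-\check u=\eps\varphi_1/(2s\Lambda)$. Finally, $P_{\lambda_+(t)}(t)\ge0$ gives
\[
\lambda_+(t)\,\|u(t)\|_{L^1}\ge\int x_1u(t,x)\,dx
=\frac{\eps(t)}{4s\Lambda}\int x_1^2\,\Phi(|x|)\,dx .\qedhere
\]
\end{proof}

\begin{remark}\label{linear}
For small $\eps>0$, the function
$\varphi_0+\eps e^{-(\Lambda-\Lambda_0)t}\varphi_1$ is a positive solution in
$B_1$ for $f(u)=\Lambda_0u$. Here (F3) holds, and the asymmetry decays exactly
exponentially.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
We place a perturbed copy of $Z$ at each end of a long interval and then
rescale. In this proof $N=1$, and constants depend only on $s$.

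\emph{Step 1: two correctors.} Let $Y=W_1=(1+y)\varphi_1(y)/(2s\Lambda)$. By
(b), $(1+y)\varphi_1'$ is $O(d^s)$ near $y=-1$, and its $C^s$-seminorms on the
dyadic intervals approaching $-1$ are bounded. Hence $Y$ is locally of class
$C^{1+s}$ on $(-\infty,1)$, and $Y'(-1)=0$. We also have $Y\ge-CZ$.

Choose an odd $\psi\in C_c^\infty((-\frac12,\frac12))$ with
$\int\psi\varphi_1=\int Z$, that is, with $\int(1-\psi')Z=0$. By (a) and the
Fredholm alternative, there is an even $q\in\cH^s_0(B_1)$ with $\cL q=1-\psi'$
in $B_1$. It is bounded by the usual bootstrap, so $q\in C^s(\R)$ by (b).
Testing with $Z$ and using \eqref{ZW}, we get $\int q=0$. Thus
$X(y)=\int_y^\infty q$ is odd and of class $C^{1+s}(\R)$, and
\[
|X|\le CZ,\qquad\cL X=\psi-y\quad\text{in }B_1 .
\]

\emph{Step 2: a two-point inequality.} For $-1\le y<\bar y\le1$ we write
$[g]=g(\bar y)-g(y)$. Fix $b>0$ such that $\psi\le b\varphi_1/(2s\Lambda)$ on
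$[0,1]$. We claim that, for all small $\eps>0$,
\begin{equation}\label{twopoint}
[\psi-bY]\le\frac C\eps\,\bigl|[Z+\eps Y]\bigr|+\frac{\bar y-y}4 .
\end{equation}
If $y\ge\frac12$, this holds because $[\psi]=0$ and $[Z]\le0$. For the remaining
pairs, note that the difference quotients of $\psi$, $Y$ and $Z$ extend
continuously to the compact set $\{-1\le y\le\bar y\le1,\ y\le\frac12\}$. The
quotient of $Z$ vanishes only if $\bar y=-y$ or $y=\bar y=-1$. At these points
the quotient of $\psi-bY$ is nonpositive, by the choice of $b$ and since
$Y'(-1)=0$. Compactness gives
$[\psi-bY]\le C|[Z]|+(\bar y-y)/8$ and $|[Y]|\le C(\bar y-y)$ on this set, and
\eqref{twopoint} follows.

\emph{Step 3: the solution on a long interval.} For large $R$, put
$\eps_0=R^{-1-s}$ and $\delta=C_1\eps_0^2$, where $C_1$ is fixed below. Let
\[
\eps'=-\eps^2-b\delta,\qquad\eps(0)=\eps_0 .
\]
Then $\eps_0/2\le\eps\le\eps_0$ on an interval $[0,T_R]$ with $T_R=cR^{1+s}$. On
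this interval we define
\[
w(t)=Z+\eps(t)Y+\delta X,\qquad v(t,x)=w(t,x-R)+w(t,-x-R),
\]
and
\[
G=\partial_tv+\hl v-(\Lambda-\eps)v\qquad\text{for }|x|<R+1 .
\]
For large $R$ we have $Z/2\le w\le C$. The function $G$ is even in $x$. It is
continuous, because $v$ is locally $C^{1+s}$ in $\{|x|<R+1\}$ and $1+s>2s$. We
claim that
\begin{equation}\label{Glip}
G(t,\bar x)-G(t,x)\le L_R\,|v(t,\bar x)-v(t,x)|\qquad
\text{for }|x|\le|\bar x|<R+1,
\end{equation}
where $L_R=CR^{-1-s}$.

For $0\le x\le R-1$ we have $v=0$ and
\[
G(t,x)=-\int_{-1}^1\bigl(K(R+z-x)+K(R+z+x)\bigr)w(t,z)\,dz .
\]
This is nonincreasing in $x$, since $K$ is convex on $(0,\infty)$. It therefore
suffices to prove \eqref{Glip} for $x=R+y$ and $\bar x=R+\bar y$ with
$-1\le y<\bar y<1$. By \eqref{ZW} and Step 1,
\[
G(t,R+y)=-(\Lambda-\eps)k+\delta\,(\psi-bY-y+\eps X)
-\int_{-1}^1K(2R+y+z)w(t,z)\,dz .
\]
In particular, $G$ is bounded. The $y$-derivative of the last integral is
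$O(R^{-2-2s})$, and we fix $C_1$ so that its modulus is at most $\delta/4$. For
large $R$, \eqref{twopoint} now gives
\[
[G]\le\delta\Bigl([\psi-bY]-\frac{\bar y-y}2\Bigr)
\le\frac{C\delta}\eps\,|[w]|
+\delta\Bigl(\frac{C\delta}\eps-\frac14\Bigr)(\bar y-y).
\]
Since $\delta/\eps\le CR^{-1-s}$, this proves \eqref{Glip}.

Let $E(t)=\exp\bigl(-\int_0^t(\Lambda-\eps)\bigr)$, and for $t\le T_R$ put
\[
u=Ev,\qquad
f(t,x,r)=\inf_{|\xi|\le|x|}\bigl(E(t)G(t,\xi)+L_R|r-u(t,\xi)|\bigr).
\]
Then $f$ satisfies (F2), and it satisfies (F1) with the constant $L_R$. By
\eqref{Glip}, $f(t,x,u)=EG=\partial_tu+\hl u$ for $|x|<R+1$. For $t>T_R$ we put
$f=0$ and continue $u$ by the Dirichlet heat semigroup of $\hl$ in
$(-R-1,R+1)$.

\emph{Step 4: rescaling.} The function $u((R+1)^{2s}t,(R+1)x)$ is a nonnegative
solution of a problem of the form $(P)$ in $(-1,1)$. Its nonlinearity satisfies
(F2) and has the Lipschitz constant $(R+1)^{2s}L_R=O(R^{s-1})$. Up to the time
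$(R+1)^{-2s}T_R\ge cR^{1-s}$, this solution is nonzero and vanishes for
$|x|\le\frac{R-1}{R+1}$. Since $s<1$, the assertion follows by taking $R$ large.
\end{proof}

\end{document}
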